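# HyperLTL Realizability Spans the Analytical Hierarchy, Distributed Synthesis is $\Sigma^1_2$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthesis asks for a reactive system that meets a given specification. It is undecidable for HyperLTL and for its best-known special case, the synthesis of distributed systems from LTL. We determine the exact complexity of both problems. For every quantifier prefix, HyperLTL realizability is either decidable or $\Sigma^1_{n+1}$-complete, where $n$ counts quantifier blocks. For every architecture, distributed synthesis is either decidable or $\Sigma^1_2$-complete.

We then identify the source of this hardness. If the graphs describing the processes' uncertainty have no long paths, then every realizable $\omega$-regular specification has a finite-state implementation, and Büchi specifications are decidable. If arbitrarily long paths are allowed, the problem is $\Sigma^1_2$-complete again. Finally, LTL synthesis remains undecidable in the first case, although finite-state implementations suffice.

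## 1 Introduction

Information-flow policies constrain several executions of a system at once. Such hyperproperties [4] are commonly written in HyperLTL [3], which puts trace quantifiers in front of an LTL formula. For instance,
$$\forall\pi.\ \exists\pi'.\ \mathbf G\,\neg h_{\pi'}\wedge\mathbf G\,(o_\pi\leftrightarrow o_{\pi'})$$
says that every behaviour of the output $o$ is also possible with the secret input $h$ switched off. Two universal quantifiers can state that an output is independent of an input, so HyperLTL can also describe who sees what in a distributed system [5].

Model checking HyperLTL is decidable [3]. Fortin, Kuijer, Totzke and Zimmermann [8] located its satisfiability problem exactly: it is $\Sigma^1_1$-complete. Exact degrees have since been found for several variants [9, 20]. This paper treats the third basic problem, synthesis.

Finkbeiner et al. [5] showed that HyperLTL realizability is decidable for the prefixes $\exists^*$ and $\exists^*\forall$ and undecidable for $\forall\forall$ and $\forall\exists$. Distributed synthesis has a longer history. Following Peterson and Reif [18], Pnueli and Rosner [19] proved it undecidable for two processes with separate inputs. Hierarchical systems are decidable [2, 12, 19], and Finkbeiner and Schewe [6] showed that an architecture is decidable exactly if it has no *information fork*. Janin [10] proved $\Sigma^1_1$-hardness for two-process games with $\omega$-regular conditions.

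Two questions remain. How hard are the undecidable cases? And when do finite-state implementations suffice? The second matters in practice, because bounded synthesis [5, 7] searches for no others.

**Our Contributions.** First, we classify HyperLTL realizability for all quantifier prefixes (Theorem 2). The problem climbs the whole analytical hierarchy, one level per quantifier block. In contrast, satisfiability is in $\Sigma^1_1$ for every prefix, because countable models suffice [8]. The closest earlier result is that HyperCTL* satisfiability over finitely branching systems is equivalent to second-order arithmetic [9]. Our lower bound uses Pnueli and Rosner's device of querying a strategy at two consecutive times.

Second, we prove that distributed synthesis is $\Sigma^1_2$-complete for every architecture with an information fork (Theorem 5). Janin reports $\Sigma^1_1$-completeness for his games, but no such upper bound holds for the problem of Pnueli and Rosner. To handle communication between processes we use one-time pads, as in [6].

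Third, we consider arbitrary finite games with imperfect information. The *knowledge graph* of a round joins the views of different players that can occur together. For every class of knowledge graphs closed under subgraphs we obtain the following dichotomy (Theorem 6).

| The class contains | Büchi objectives | LTL objectives | Finite-state strategies suffice |
|---|---|---|---|
| all paths | $\Sigma^1_1$-complete | $\Sigma^1_2$-complete | no |
| not all paths | decidable | in $\Sigma^0_1$ | yes |

The second row, also known as bounded tree-depth [17], includes hierarchical information. Berwanger, Kaiser and Puchala [1] fold knowledge structures along homomorphisms to solve games with *observable* objectives, and our Büchi algorithm follows them. Their method does not cover $\omega$-regular objectives that are hidden from the players. We handle these by labelling the structures with ordinal progress measures [11] and applying the theory of better-quasi-orders.

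This argument gives no bound on the memory needed, and no computable bound exists: LTL synthesis is $\Sigma^0_1$-complete even if no path has more than seven vertices (Theorem 11).

## 2 Preliminaries

We write $x{\restriction}t$ for the prefix of length $t$ of a sequence $x$.

**HyperLTL.** A sentence has the form $Q_1\pi_1\cdots Q_k\pi_k.\ \psi$, where $\psi$ is an LTL formula over atoms $a_{\pi_i}$. It is evaluated on a set of traces. The quantifiers range over this set, and temporal operators advance all traces together.

A *strategy* is a function $f\colon\Sigma^*\to\Delta$, where $\Sigma$ and $\Delta$ are the sets of valuations of the input and output propositions. On input $x\in\Sigma^\omega$ it produces the trace whose $t$-th letter is $(x(t),f(x{\restriction}t))$. It *realizes* a sentence if the set of all these traces is a model. We use arbitrary finite alphabets, coded by valuations. Surplus input valuations count as further letters, and surplus output valuations are read as some fixed letter.

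**Architectures.** An architecture has finitely many processes and Boolean variables. Each variable is written by one process or by the environment. Each process writes at least one variable and reads a given set of variables. An implementation gives each process a strategy, so its outputs in a round depend on what it has read in earlier rounds. *Distributed synthesis* asks, given an LTL formula over the variables, whether some implementation satisfies it for all behaviours of the environment.

**Games.** A game for $k$ players has a finite set $S$ of states and an initial state. Player $i$ has a finite set of actions and an observation function $\beta_i$ on $S$. In each round the players choose actions, and the environment picks the next state from a nonempty set that depends on the current state and the actions.

After a history $h\in S^+$, the *view* of player $i$ is $\beta_i(h)$, taken letterwise. A *profile* $\sigma$ gives each player a map from views to actions. It is *finite-state* if these maps are computed by finite automata. It is *winning* if all plays consistent with it belong to the objective, an $\omega$-regular subset of $S^\omega$. States may record the last actions, so objectives can refer to actions. A *Büchi objective* asks for infinitely many visits to a set $F\subseteq S$.

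The *knowledge graph* $K_t(\sigma)$ is built from the histories $h$ of $t$ rounds that are consistent with $\sigma$. Each such $h$ contributes the vertices $(i,\beta_i(h))$ for all players $i$, and all edges between them.

**Complexity Classes.** A $\Sigma^1_n$ formula has $n$ alternating quantifiers over $\{0,1\}^\omega$, starting with $\exists$, followed by an arithmetical formula. The dual class is $\Pi^1_n$, and $\Sigma^0_1$ is the class of recursively enumerable sets. Completeness refers to many-one reductions.

Our analytical lower bounds share one normal form. A *cellular system* over an alphabet $A$ has a finite set $\Gamma$, symbols $\gamma_0,\gamma_1\in\Gamma$, a set of *signals* in $\Gamma$, and a local rule $\delta$. For $X\in\{0,1\}^\omega$ and $u\in A^*$ it defines a row $C_X(u)\in\Gamma^\omega$. We let $C_X(\varepsilon)=\gamma_0\gamma_1^\omega$. If $C_X(u)=c_0c_1\cdots$, then
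$$C_X(ua)(j)=\delta(c_{j-1},c_j,c_{j+1},a,X(|u|)),$$
where $c_{-1}$ is a fixed border symbol. The system *recurs* on $X$ and $\alpha\in A^\omega$ if $C_X(\alpha{\restriction}t)(0)$ is a signal for infinitely many $t$.

**Lemma 1.** *From $n\ge1$ and a $\Pi^1_n$ formula $\theta(X)$ one can compute a cellular system over $A=\{0,1\}^n$ such that, for all $X$,*
$$\theta(X)\iff\forall\alpha_1\exists\alpha_2\forall\alpha_3\cdots Q\alpha_n.\ R(X,\alpha_1,\dots,\alpha_n).$$
*Here $R$ says that the system recurs on $X$ and $(\alpha_1,\dots,\alpha_n)$ if $n$ is even, and that it does not recur if $n$ is odd. For a $\Pi^0_2$ formula $\theta(X)$ one can compute a system that ignores $\alpha$ and recurs exactly if $\theta(X)$ holds.*

*Proof.* By Kleene's normal form [21, Chapter 16], $\theta$ has the displayed shape with a matrix that is $\Pi^0_2$ for even $n$, and the negation of a $\Pi^0_2$ condition for odd $n$. A condition $\forall i\exists j.\ P(i,j)$ holds exactly if an oracle machine that searches for witnesses for $i=0,1,\dots$ in turn succeeds infinitely often.

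Take a one-tape version of this machine that reads its oracles from a read-only track and reports each success by visiting cell $0$ in a special state. Add a marker that moves right in every step and, in step $t$, writes $(\alpha(t),X(t))$ on the read-only track of cell $t$. If the machine starts one step after the marker, it only reads cells that have been filled. The combined update is a local rule. ∎

Every $\Sigma^1_{n+1}$ set has the form $\{e\mid\exists X.\ \theta_e(X)\}$ with $\theta_e$ a $\Pi^1_n$ formula computable from $e$. The same holds for $\Sigma^1_1$ sets with $\theta_e$ a $\Pi^0_2$ formula.

## 3 HyperLTL realizability is $\Sigma^1_{n+1}$-complete

**Theorem 2.** *Fix a quantifier prefix and delete its leading existential quantifiers. If at most one quantifier remains, realizability for this prefix is decidable. Otherwise it is $\Sigma^1_{n+1}$-complete, where $n$ is the number of remaining quantifier blocks. Realizability for arbitrary prefixes is many-one equivalent to truth in second-order arithmetic.*

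So $\forall\forall$ is $\Sigma^1_2$-complete, while $\forall\exists$ and $\forall\forall\exists$ are $\Sigma^1_3$-complete. The decidable cases are from [5].

**Upper bound.** Quantify existentially over the strategy, and replace each trace quantifier by a quantifier over input sequences. The semantics of the LTL body is arithmetical in these objects. The leading existential quantifiers merge with the one for the strategy, which leaves a $\Sigma^1_{n+1}$ formula.

**Lower bound.** Take $\theta$ and its cellular system from Lemma 1. The input alphabet is $A\cup\{?,!\}$, and $0$ denotes the all-zero letter of $A$. An output consists of a *cell* in $\Gamma$ and a *bit*. Inputs in $A^\omega$ are *main inputs*. There are three kinds of *test inputs*, each with one *partner* input and one condition on the two resulting traces. Here $u\in A^*$ and $a\in A$.

1. The input $?\,0^\omega$ is its own partner. Its cells must spell $\gamma_0\gamma_1^\omega$.
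2. The input $ua\,?\,0^\omega$ has partner $u\,?\,0^\omega$. Let the partner's trace have bit $b$ at position $|u|$ and cells $c_0c_1\cdots$ from that position on. Then the cell at position $|u|+1+j$ of the first trace must be $\delta(c_{j-1},c_j,c_{j+1},a,b)$, for all $j\ge0$.
3. The input $u\,!\,0^\omega$ has partner $0^\omega$. The two traces must have the same bit at position $|u|$.

There are quantifier-free formulas $\mathit{par}(\pi,\pi')$ and $\mathit{ok}(\pi,\pi')$ expressing that $\pi$ has a test input whose partner is the input of $\pi'$, and that the corresponding condition holds. For example, the cases $j\geq1$ of the second condition are expressed, at the position where $\pi'$ reads $?$, by
$$\mathbf G\bigwedge_{c,c',c''\in\Gamma}\big(c_{\pi'}\wedge\mathbf X\,c'_{\pi'}\wedge\mathbf{XX}\,c''_{\pi'}\ \to\ \mathbf{XX}\,\delta(c,c',c'',a,b)_\pi\big).$$
A strategy is *faithful* if it passes all tests. It *encodes* $X$ if $f(u)=(C_X(u)(0),X(|u|))$ for all $u\in A^*$.

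**Lemma 3.** *Every faithful strategy encodes some $X$, and every $X$ is encoded by a faithful strategy.*

*Proof.* Let $f$ be faithful, and let $X(t)$ be the bit of $f(0^t)$. By the third test, the bit of $f(u)$ is $X(|u|)$ for all $u\in A^*$. By the first two tests and induction on $u$, the cells on input $u\,?\,0^\omega$ spell $C_X(u)$ from position $|u|$ on. The first of these cells is the cell of $f(u)$.

Conversely, given $X$, define $f$ on $A^*$ as required and put $f(u\,?\,0^{j-1})=(C_X(u)(j),0)$ for $j\ge1$. The other values are arbitrary. This strategy passes all tests. ∎

*Proof of Theorem 2.* Let $\rho$ say that the cells of $\pi_n$ are signals infinitely often if $n$ is even, and finitely often if $n$ is odd. For $n=1$ use
$$\forall\pi_1\forall\pi_2.\ \big(\mathit{par}(\pi_1,\pi_2)\to\mathit{ok}(\pi_1,\pi_2)\big)\wedge\big(\mathit{main}(\pi_1)\to\rho\big).$$

For $n\ge2$, let $\mathit{ext}_j$ say that $\pi_j$ has a main input that agrees with the input of $\pi_{j-1}$ on the first $j-1$ components of $A=\{0,1\}^n$. Put $\chi_{n+1}=\rho$. For $2\le j\le n$, put $\chi_j=\mathit{ext}_j\wedge\chi_{j+1}$ if $j$ is even and $\chi_j=\mathit{ext}_j\to\chi_{j+1}$ if $j$ is odd. Use
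$$\forall\pi_1\exists\pi_2\forall\pi_3\cdots Q\pi_n.\ \big(\mathit{test}(\pi_1)\to\mathit{par}(\pi_1,\pi_2)\wedge\mathit{ok}(\pi_1,\pi_2)\big)\wedge\big(\mathit{main}(\pi_1)\to\chi_2\big).$$

No input is both a test input and a main input, so the two conjuncts can be analysed separately. A strategy has exactly one trace for each input. Hence, in both sentences, the first conjunct says that the strategy is faithful.

Suppose that it is faithful and encodes $X$. In the second conjunct, $\pi_j$ chooses $\alpha_j$ and retains $\alpha_1,\dots,\alpha_{j-1}$. The cell of $\pi_n$ at position $t$ is $C_X(\alpha{\restriction}t)(0)$. By Lemma 1, this conjunct says $\theta(X)$. Thus:

$(\ast)$ *A strategy realizes the sentence if and only if it is faithful and encodes an $X$ with $\theta(X)$.*

By Lemma 3, the sentence is realizable exactly if $\exists X.\ \theta(X)$. Every prefix with $n$ remaining blocks and at least two remaining quantifiers contains our prefix as a subsequence, and unused quantifiers have no effect. Both reductions are uniform in $n$, which gives the last claim. ∎

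The equivalence $(\ast)$ also shows how complicated implementations have to be.

**Corollary 4.**

1. *Every realizable universal sentence has a $\Delta^1_2$ strategy. For every $\Delta^1_2$ set $Y$ there is a realizable $\forall\forall$ sentence all of whose strategies compute $Y$.*
2. *If ZFC is consistent, there is a $\forall\exists$ sentence that is realizable in some models of ZFC and unrealizable in others, namely realizable exactly if there is a non-constructible real.*

*Proof.* The strategies realizing a universal sentence form a $\Pi^1_1$ class, and every nonempty $\Pi^1_1$ class has a $\Delta^1_2$ member [15]. If $Y$ is $\Delta^1_2$, then $\{Y\}$ is a $\Sigma^1_2$ class, so it is the projection of a $\Pi^1_1$ class of pairs $(Y,Z)$. Apply $(\ast)$ to that class.

For the second claim, apply $(\ast)$ to the $\Pi^1_2$ formula "$X$ is not constructible" [15]. No such $X$ exists in $L$, and one exists after adding a Cohen real. ∎

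## 4 Distributed synthesis is $\Sigma^1_2$-complete

Fix two processes $p\neq p'$, and call a variable *secret* if neither reads it. The environment is *secretly reachable*, and so is every process that reads a secret variable with a secretly reachable writer. The two processes form an *information fork* if there are variables $v$ and $v'$ with secretly reachable writers such that $v$ is read by $p$ but not by $p'$, and $v'$ is read by $p'$ but not by $p$. Without a fork, distributed synthesis is decidable [6].

**Theorem 5.** *For every architecture with an information fork, distributed synthesis is $\Sigma^1_2$-complete.*

*Proof.* The problem asks for strategies such that an arithmetical condition holds for all inputs, so it is in $\Sigma^1_2$. For hardness we reduce from the realizability of $\varphi=\forall\pi\forall\pi'.\ \psi$.

We may assume that the output is a single bit. Indeed, if there are $m\geq2$ output bits, replace each input letter $x$ by the word $1\,2\cdots(m-1)\,x$ over new letters, and read one output bit in each of these $m$ rounds. Require $\psi$ of the decoded traces whenever both inputs have this format. This is expressible in LTL because the letter $1$ marks the groups.

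The difficulty is that $p$ and $p'$ may read each other's outputs. Consider the following protocol in stages $t=0,1,\dots$

- The environment privately gives $p$ a key bit $k_t$ and, for $t>0$, an input letter $x(t-1)$. It privately gives $k'_t$ and $x'(t-1)$ to $p'$.
- The processes simultaneously output bits $c_t$ and $c'_t$, which the other process may see afterwards.

Let $y(t)=c_t\oplus k_t$ and $y'(t)=c'_t\oplus k'_t$. The specification has two parts.

- **(S1)** The traces $(x,y)$ and $(x',y')$ satisfy $\psi$.
- **(S2)** If $x{\restriction}t=x'{\restriction}t$, then $y(t)=y'(t)$.

Appendix A sets up this protocol in any architecture with a fork. It remains to show that the specification can be met if and only if $\varphi$ is realizable. If $f$ realizes $\varphi$, the processes output $f(x{\restriction}t)\oplus k_t$ and $f(x'{\restriction}t)\oplus k'_t$.

Conversely, fix strategies for $p$ and $p'$ that meet the specification. We define $f(u)$ by induction on $t=|u|$, maintaining the following invariant: if both processes receive $u$ and the keys $f(u{\restriction}j)$ for $j\le t$, then both output $0$ in all stages up to $t$.

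To define $f(u)$, give both processes $u$ and the keys $f(u{\restriction}j)$ for $j<t$. All outputs before stage $t$ are then $0$. So $y(t)$ is a function of $k_t$ alone, and $y'(t)$ is a function of $k'_t$ alone. By (S2) they agree for all four choices of these keys. Both are therefore the same constant, which we call $f(u)$. With the keys $k_t=k'_t=f(u)$, both processes output $0$, as the invariant requires.

Now take arbitrary $x$ and $x'$, with keys $k_t=f(x{\restriction}t)$ and $k'_t=f(x'{\restriction}t)$. By induction on $t$, each process has the same view as in the run where both receive its input and its keys. So all outputs are $0$, and $y(t)=f(x{\restriction}t)$ and $y'(t)=f(x'{\restriction}t)$. By (S1), $f$ realizes $\varphi$. ∎

## 5 Finite-state strategies suffice without long paths

Let $\mathcal C$ be a class of finite graphs closed under subgraphs. A *$\mathcal C$-game* is a game whose knowledge graphs lie in $\mathcal C$ for all rounds and all profiles. We ask whether a given game, promised to be a $\mathcal C$-game, has a winning profile.

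**Theorem 6.**

1. *If $\mathcal C$ omits some path, then every $\mathcal C$-game with a winning profile has a finite-state one. The problem is in $\Sigma^0_1$ for $\omega$-regular objectives and decidable for Büchi objectives.*
2. *If $\mathcal C$ contains all paths, the problem is $\Sigma^1_2$-complete for LTL objectives and $\Sigma^1_1$-complete for Büchi objectives, already with two players.*

One can decide whether a given finite-state profile wins. So in the first case membership in $\Sigma^0_1$ follows from the finite-state property, and in the second case that property fails.

**Upper bound.** A *configuration* has finitely many vertices, each owned by a player, and finitely many *tokens*. A token has a label from a fixed finite set and one vertex for each player. The *graph* of the configuration joins vertices that share a token. A *homomorphism* maps vertices to vertices and tokens to tokens, preserving owners, labels and incidence. In a *ranked* configuration each token also has a countable ordinal as its rank, and homomorphisms must not increase ranks.

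We use the following facts on better-quasi-orders (bqos) [13, 16]. Every infinite sequence in a bqo has indices $t<t'$ with $z_t\le z_{t'}$. Finite quasi-orders and well-orders are bqos, and so are finite products of bqos. If $Z$ is a bqo, so is its power set $\mathcal P(Z)$ under
$$U\le V\iff\forall v\in V\ \exists u\in U.\ u\le v.$$
The last fact follows from the usual one for downward-closed sets under inclusion, by mapping $U$ to the complement of its upward closure.

**Lemma 7.** *Consider configurations whose graphs have no path with more than $d$ vertices.*

1. *For every sequence $C_0,C_1,\dots$ of ranked ones, there are $t<t'$ and a homomorphism $C_{t'}\to C_t$.*
2. *The unranked ones fall into finitely many classes under mutual homomorphism.*

*Proof.* Fix a depth-first search forest of each graph. It has at most $d$ levels, and every edge joins a vertex to one of its ancestors. The vertices of a token are pairwise adjacent, so they lie on one branch. Attach the token to the deepest of them. Its *descriptor* consists of its label and the depth of each of its vertices. Descriptors come from a finite set $D$.

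Order $D$ and the set $[k]$ of players by equality, and define bqos
$$Z_{d+1}=\emptyset,\qquad Z_j=[k]\times\mathcal P(D\times\omega_1)\times\mathcal P(Z_{j+1})\quad(1\le j\le d).$$
The *type* of a vertex at depth $j$ is the element of $Z_j$ that lists its owner, the descriptors and ranks of its attached tokens, and the types of its children. The type of a configuration is the set of types of its roots, an element of $\mathcal P(Z_1)$.

Suppose that the type of $C$ is at most that of $C'$. We define $h\colon C'\to C$ from the top down. Map each root $v$ of $C'$ to a root of $C$ whose type is at most that of $v$. Having mapped $v$, map its children to children of $h(v)$ in the same way. For a token attached to $v$, there is a token attached to $h(v)$ with the same descriptor and no greater rank. The vertices of that token are the images of those of the first, since $h$ preserves depths and ancestors. So $h$ is a homomorphism.

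The first claim follows because $\mathcal P(Z_1)$ is a bqo. For the second, give all tokens rank $0$; there are then only finitely many types. ∎

The next statement needs a bound on paths for one winning profile only.

**Proposition 8.** *Let $\sigma$ be a winning profile for an $\omega$-regular objective, and suppose that no $K_t(\sigma)$ has a path with more than $d$ vertices. Then there is a finite-state winning profile.*

*Proof.* Take a complete nondeterministic Büchi automaton $\mathcal N$ for the complement of the objective. Let $C_t$ have the vertices of $K_t(\sigma)$. Its tokens are the pairs $(g,q)$, where $g$ is a history of $t$ rounds consistent with $\sigma$ and $q$ is a state that $\mathcal N$ can reach on $g$. The vertices of this token are the players' views of $g$. Its label consists of $q$ and the last state of $g$.

Write $(g,q)\to(gs,q')$ if both are tokens and $\mathcal N$ can move from $q$ to $q'$ on $s$. Call such a step *bad* if $q'$ is accepting. As $\sigma$ is winning, no infinite path has infinitely many bad steps. Hence the relation "is reachable by a path with a bad step" is well-founded. Rank each token by its ordinal height in this relation. Then ranks never increase along steps, and they decrease along bad steps.

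Lemma 7 gives $t<t'$ and a homomorphism $h\colon C_{t'}\to C_t$. We define a new profile. A player's memory is one of its vertices in $C_0,\dots,C_{t'-1}$, starting with its initial view. In memory $v$ it plays the action that $\sigma$ assigns to $v$. On observing $b$ it moves to $vb$, or to $h(vb)$ if $vb$ belongs to $C_{t'}$. If $vb$ is not a vertex, it moves arbitrarily; the invariant below shows that this never happens.

Consider a play of the new profile and a run of $\mathcal N$ on it. We maintain a token whose vertices are the players' memories and whose label is the current pair of automaton state and game state. Initially this is a token of $C_0$.

If the current token is $(g,q)$, the players act as $\sigma$ does after $g$. So the next game state $s$ and automaton state $q'$ give a step $(g,q)\to(gs,q')$. Take this token next, or its image under $h$ if it lies in $C_{t'}$. The invariant is preserved.

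The ranks of these tokens never increase, and they decrease whenever the run enters an accepting state. So no run of $\mathcal N$ accepts the play, and the new profile is winning. ∎

**Proposition 9.** *If $\mathcal C$ omits some path, then $\mathcal C$-games with Büchi objectives are decidable.*

*Proof.* We use unranked configurations whose labels consist of a game state and a flag. We start with a single flagged token for the initial state. A *move* assigns an action to each vertex and then does the following.

1. Replace each token by one token for each successor state $s$ allowed by the actions of its vertices. Each vertex $v$ of player $i$ becomes $v\beta_i(s)$. The new token is flagged if the old one was flagged and $s\notin F$.
2. If no token is flagged, call the move *good* and flag all tokens.
3. Pass to a *core*, a minimal subconfiguration into which the whole configuration maps homomorphically.

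Vertices remain actual views, so each resulting graph is a subgraph of a knowledge graph of some profile. Cores that map into each other are isomorphic. By Lemma 7, only finitely many configurations are reachable up to isomorphism, and we can compute them all. We claim that the game has a winning profile exactly if some infinite sequence of moves has infinitely many good ones. This is a decidable property of a finite graph.

Given such a sequence, let each player track its vertex through the moves and the homomorphisms onto the cores, and play the assigned actions. Each play is then tracked by a token, as in Proposition 8. This token is flagged after a good move and has lost its flag by the next one. So the play visits $F$ infinitely often.

Conversely, let a winning profile $\sigma$ choose the actions. Suppose that no move after round $t$ is good. Tracing flagged tokens backwards gives arbitrarily long histories consistent with $\sigma$ that avoid $F$ after round $t$. By König's lemma some play does so forever, a contradiction. ∎

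This proves the first part of Theorem 6.

**Lower bound.** For LTL objectives, membership in $\Sigma^1_2$ is as in Theorem 5. For Büchi objectives, König's lemma shows that a profile wins exactly if for every $t$ there is a $t'$ such that all its histories of $t'$ rounds visit $F$ after round $t$. This is arithmetical, so the problem is in $\Sigma^1_1$. The following proposition completes the proof of Theorem 6.

**Proposition 10.** *Two-player games whose knowledge graphs are paths are $\Sigma^1_2$-hard for LTL objectives and $\Sigma^1_1$-hard for Büchi objectives.*

*Proof.* The players are $0$ and $1$, and they do not observe actions. In round $t$, after they have acted, the environment shows both a letter $\alpha(t)\in\{0,1\}$. At most once, it starts a *left* or a *right query*. A left query started in round $t$ is announced to player $t\bmod2$ in round $t$ and to the other player in round $t+1$. A right query is the same with the players exchanged. An announcement reveals only the side.

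There are two exceptions. The first receiver of a right query started in round $0$ is not shown $\alpha(0)$. The first receiver of a left query started in round $0$ is not shown the letter that follows the first $1$ of $\alpha$. All of this is finite-state.

Fix $n\geq1$ and a word $u\in\{0,1\}^n$ of letters. Let $\ell_t$ and $r_t$ be the views with a left or right announcement in round $t$. The histories with letters $u$ form the path
$$\ell_0-\ell_1-\cdots-\ell_{n-1}-\bullet-\bullet-r_{n-1}-\cdots-r_1-r_0,$$
where the two middle vertices are the views without an announcement. Paths for different words meet only at their ends. Two words share $r_0$ if they differ just in the first letter. They share $\ell_0$ if they differ just in the letter after the first $1$. These two operations generate the reflected Gray code, which lists $\{0,1\}^n$ along a single path. So each knowledge graph is a path.

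Take the cellular system for a $\Pi^1_1$ formula $\theta$. An action consists of a cell and a bit. The objective has four parts.

1. The players' bits agree in every round.
2. The first receiver of a left query started in round $0$ outputs the cells $\gamma_0\gamma_1^\omega$.
3. If a left query starts in round $t$, consider the first receiver's cells from round $t$ on and the second receiver's cells from round $t+1$ on. The second row arises from the first by the rule $\delta$, applied with $\alpha(t)$ and the bit of round $t$.
4. If there is no query, the players' cells agree and are signals only finitely often.

Consider a winning profile. The knowledge graphs are connected, so by (1) all views output the same bit $X(t)$ in round $t$.

Fix $\alpha$. The second receiver of a left query started in round $t$ has the same view as the first receiver of one started in round $t+1$. So (2), (3) and induction show that a player receiving a left announcement in round $t$ outputs $C_X(\alpha{\restriction}t)$ from round $t$ on. It chooses the first of these cells before the announcement. Hence it outputs $C_X(\alpha{\restriction}t)(0)$ in round $t$ of the play without a query as well. By (4), the system does not recur on $X$ and $\alpha$. As $\alpha$ was arbitrary, $\theta(X)$ holds.

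Conversely, suppose that $\theta(X)$ holds. Let all views output the bit $X(t)$ in round $t$. Without an announcement, output the cell $C_X(\alpha{\restriction}t)(0)$ in round $t$. After a left announcement in round $t$, continue with the row $C_X(\alpha{\restriction}t)$. This uses only letters that the player has seen, and the profile is winning.

For Büchi objectives, start from a $\Pi^0_2$ formula $\theta$ and require infinitely many signals in (4). All other requirements are safety conditions, which a deterministic automaton stored in the game state can monitor. Declare a state accepting if no violation has occurred and either a query has started or the current cell is a signal. ∎

**Finite-state does not mean decidable.** The bound $\Sigma^0_1$ in Theorem 6 cannot be improved in general. The proof below shows that copying errors must eventually stop, an idea familiar from lossy counter machines [14].

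**Theorem 11.** *For two-player games with LTL objectives whose knowledge graphs have no path with more than seven vertices, the existence of a winning profile is $\Sigma^0_1$-complete.*

*Proof.* Membership is part of Theorem 6. For hardness we reduce from the halting of a deterministic Turing machine $M$ on the empty tape.

*The arena.* In each round, after the players have acted, the environment may send a *tick* to player 2 alone or to both players. After ticking both, it never ticks again. The players observe only their own ticks.

Let $u$ be the view of player 1 without a tick, and $u_t$ its view with a tick in round $t$. A view of player 2 is adjacent only to $u$ and, if its last tick was in round $t$, to $u_t$. Removing $u$ thus leaves a union of stars, so paths have at most seven vertices.

*The objective.* Both players output a bit in each round, and player 1 also outputs a letter. A word $\#B_0\#B_1\#\cdots$ is *legal* if it satisfies the following conditions.

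- Each block $B_r$ is a nonempty sequence of *cells*. Each cell holds an *old* and a *new* symbol.
- In each block, either the old and new rows are consecutive configurations of $M$, or the block is a *restart*: the old row is a halting configuration and the new row is the initial one.
- Infinitely many blocks are restarts.

We identify the positions of this word with rounds. The objective has four parts, all expressible in LTL.

1. If player 1 is never ticked, its letters form a legal word.
2. If both players are ticked in round $t$, their bits agree in all later rounds.
3. Suppose that player 1 is never ticked and that the last tick is at a cell $t$. Then player 2 outputs the bit $1$ after round $t$, and it first does so at a cell of the next block whose old symbol is the new symbol of $t$.
4. Suppose that player 1 is never ticked and that, starting with some block, exactly one cell of each block is ticked and no other position is. Call a tick *early*, *exact* or *late* if it comes before, at or after the first bit $1$ of player 2 following the previous tick. If no tick is early, or if no tick is late, then almost all ticks are exact.

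*If $M$ halts, the players win.* Suppose that it uses $m$ tape cells. Player 1 repeats the run of $M$ forever, in blocks of length $m$. Each player outputs the bit $1$ exactly when its last tick was $m+1$ rounds ago. Conditions (1) to (3) hold. For (4), if no tick is early, then the position of the tick within its block never decreases, and it increases at each late tick. So only finitely many ticks are late. The other case is symmetric.

*If the players win, $M$ halts.* Let $w$ be the legal word that player 1 outputs without a tick. For a cell $t$, let $\nu(t)$ be the first later round in which player 1, if ticked in round $t$, outputs the bit $1$. By (2), player 2 outputs the same bits as this view after a tick in round $t$, whatever its earlier ticks were, up to and including the round of its next tick. By (3), $\nu(t)$ exists and is a cell of the next block whose old symbol is the new symbol of $t$.

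Consider the graph on cells with the edges $t\to\nu(t)$ and the *shifts* $t\to t+1$ inside each block. Suppose that some infinite path has infinitely many shifts. Ticking the last cell that it visits in each block gives no early tick and infinitely many late ones, contradicting (4). So, as in Proposition 8, there are ordinal ranks $a(t)$ with
$$a(\nu(t))\le a(t),\qquad a(t+1)<a(t)\ \text{ inside a block}.$$
The shifts $t\to t-1$ give, symmetrically, ordinal ranks $b(t)$ with
$$b(\nu(t))\le b(t),\qquad b(t+1)>b(t)\ \text{ inside a block}.$$

The pairs $(a(t),b(t))$ of block $r$ are therefore distinct and form an antichain $P_r$ in $\omega_1\times\omega_1$. Every pair in $P_r$ lies above a pair in $P_{r+1}$, so the upward closures of the $P_r$ increase with $r$. In a well-quasi-order such a chain is eventually constant. Since $P_r$ is the set of minimal elements of its upward closure, $P_r=P_{r+1}$ for all large $r$.

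For these $r$, the map $\nu$ sends each cell to the cell with the same pair. It is thus the order-preserving bijection between the two blocks. So from some point on, the old row of each block equals the new row of the previous block. Between two restarts after that point, $w$ contains a run of $M$ from the initial configuration to a halting one. ∎

## 6 Conclusion

We have determined the complexity of HyperLTL realizability for every quantifier prefix, and the degree of distributed LTL synthesis for every architecture. All undecidable cases lie strictly above HyperLTL satisfiability. Among the subgraph-closed classes of knowledge graphs, those of bounded path length are exactly the ones for which finite-state strategies always suffice, and exactly the ones for which Büchi objectives are decidable.

Two questions are left open. We do not know precisely which classes of bounded path length have decidable LTL synthesis. Moreover, Theorem 6 classifies classes of graphs, and a single arena with long paths may still be decidable. A classification of individual arenas would need a finer invariant.

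## A Construction Omitted from Section 4

We set up the staged protocol in an architecture with $N$ processes and a fork given by $p,p',v,v'$. Fix output variables $o$ of $p$ and $o'$ of $p'$. For each secretly reachable process $r$, let $d(r)\le N$ be its distance from the environment along secret variables. Fix a secret variable $z_r$ that $r$ reads and whose writer has distance $d(r)-1$. Neither $p$ nor $p'$ is secretly reachable.

In each stage, the environment has a message $m$ for $p$ and a message $m'$ for $p'$. Each consists of a key and an input letter, coded in binary with a fixed length. The letter is ignored in stage $0$. The *frame* of the stage consists of $11$, then the bits of $m$ and $m'$, each preceded by $0$, and then $N+2$ zeros.

Let $s$ be the concatenation of all frames. Obtain $s_1$ from $s$ by replacing the bits of the messages $m'$ by zeros, and obtain $s_2$ by doing the same for the messages $m$. We prescribe the following values, where delayed streams begin with zeros.

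- The variable $z_r$ carries $s$, delayed by $d(r)-1$ rounds.
- The variables $v$ and $v'$ carry $s_1$ and $s_2$, delayed by $N$ rounds.
- The variables $o$ and $o'$ are $0$, except in the last round of frame $t$. Their values there are $c_t$ and $c'_t$.
- All other variables are $0$.

The specification says: if the environment's variables follow this prescription for some sequence of messages, then so do all other variables, and (S1) and (S2) hold.

This is expressible in LTL. The environment's variables determine the messages, either through some $z_r$ with $d(r)=1$ or, if no process is secretly reachable, through $v$ and $v'$. The pattern $11$ locates the frames in these streams. The prescription then only compares variables within windows of bounded length. Conditions (S1) and (S2) are obtained by restricting the temporal operators to the beginnings of frames.

The secretly reachable processes can follow the prescription by copying and masking what they read, since $d(r)\le N$. The messages of stage $t$ reach $p$ and $p'$ before the last round of frame $t$, and those of stage $t+1$ arrive only afterwards. So strategies for the staged protocol yield an implementation.

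Conversely, take an implementation of the specification. Every sequence of messages is sent by some behaviour of the environment. In the resulting run, $p$ reads only its own messages, possibly the bits $c_t$ and $c'_t$, and fixed padding. The same holds for $p'$. Their strategies therefore induce strategies for the staged protocol that satisfy (S1) and (S2). ∎
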